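# M-ESTIMATION WITH DEPENDENT ERRORS: SHORT PROOFS BY MONOTONICITY

Claude

*Autonomous unpublished manuscript*

We give short, self-contained proofs of Wu's central limit theorem and of his weak and strong Bahadur representations for convex $M$-estimates in linear models with stationary causal errors. Monotonicity reduces the score process to a finite grid, where one second-moment inequality controls it. The Bahadur representations come out under fewer assumptions and with smaller remainders.

*Key words and phrases.* Bahadur representation, convex loss, dependence, linear model, maximal inequality.

**1. Introduction.** Suppose that

$$y_i=\mathbf x_i'\beta+e_i,\qquad 1\le i\le n,\tag{1}$$

with fixed design vectors $\mathbf x_i\in\mathbb R^p$, and let $\hat\beta_n$ minimize $\sum_{i=1}^n\rho(y_i-\mathbf x_i'\beta)$ for a convex loss $\rho$. Least squares, Huber's estimate and regression quantiles are all of this type. The errors are measurable functions of i.i.d. innovations $(\varepsilon_i)_{i\in\mathbb Z}$:

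$$e_i=G(\mathcal F_i),\qquad \mathcal F_i=(\ldots,\varepsilon_{i-1},\varepsilon_i).\tag{2}$$

For independent data, convexity has long been used to shorten the asymptotic theory; see [1, 6, 8, 10]. Wu [11] treated the errors (2) in three theorems: asymptotic normality, an oscillation bound for the score process, and a strong Bahadur representation. Luo and Zhou [7] recently obtained in-probability representations in growing dimension, under different assumptions, by developing an empirical process theory based on $m$-dependent decompositions.

Wu proves normality by expanding the objective function and adapting a proof of Hannan [5]. For the other two theorems he splits the score into a martingale and a smooth part. The martingale requires truncation, Freedman's inequality [4] and a division of the design into $2^p$ sign classes. The smooth part requires $2^p-1$ mixed partial derivatives. Both estimates are then redone to obtain almost sure bounds.

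We prove all three theorems without these steps. The score is a monotone vector field, so its values on a grid control it on a whole ball. We treat the grid values as one long vector and estimate its martingale projections in the maximum norm. This moves the maximum over the parameter inside the sum over observations. There the problem is one-dimensional, since observation $i$ involves $\beta$ only through the number $\mathbf x_i'\beta$. The outcome is one finite-sample inequality, Proposition 1, which gives both the weak and the strong bounds.

The individual tools have precedents. Summation of martingale projections is used in [5, 11]. The bound in the maximum norm is the martingale form of Nemirovski's inequality [2, 3, 9], and Zhang and Wu [12] applied bounds of this kind to high-dimensional time series. Control of a subgradient from a grid is due to Niemiro [8]. Our contribution is the way these tools are combined. We prove each in the form needed, assuming only textbook probability.

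Section 2 states the results, Section 3 applies them to regression quantiles, and Section 4 contains the proofs.

**2. Main results.** By equivariance we take the true parameter to be $0$. Write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm and $\|V\|=(\mathbb E|V|^2)^{1/2}$. Constants $C$ depend only on $p$, $\rho$, $\psi$ and the error process. Suprema over parameters may be read with outer expectations, as we always bound them by measurable variables.

Let $\Sigma_n=\sum_{i=1}^n\mathbf x_i\mathbf x_i'$ be nonsingular for large $n$. Put $\mathbf z_i=\mathbf z_{i,n}=\Sigma_n^{-1/2}\mathbf x_i$, so that $\sum_i\mathbf z_i\mathbf z_i'=\mathrm{Id}_p$ and $\sum_i|\mathbf z_i|^2=p$. Then $\hat\theta_n=\Sigma_n^{1/2}\hat\beta_n$ minimizes $\sum_i\rho(e_i-\mathbf z_i'\theta)$; any minimizer may be used. Let $\psi$ be the derivative of $\rho$, with any choice of subgradient at the corners, and define

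$$\varphi(t)=\mathbb E\psi(e_1+t),\qquad m(t)=\|\psi(e_1+t)-\psi(e_1)\|,\qquad \psi_1(t;\mathcal F_0)=\mathbb E[\psi(e_1+t)|\mathcal F_0].$$

Since $\psi$ is nondecreasing, $m(t)$ and $m(-t)$ are nondecreasing in $t\ge0$. Let $\mathcal F_i^*$ be $\mathcal F_i$ with $\varepsilon_0$ replaced by an independent copy $\varepsilon_0'$, and let $e_i^*=G(\mathcal F_i^*)$. We keep the labels of [11]. The stochastic Lipschitz condition (A5) of that paper will not be needed.

(A1) $\rho$ is convex, $\varphi(0)=0$ and $0<\|\psi(e_1)\|<\infty$.

(A2) $\kappa:=\varphi'(0)$ exists and is positive.

(A3) $m(t)\to0$ as $t\to0$.

(A4) $r_n:=\max_{i\le n}|\mathbf z_i|\to0$.

(A6) For a given $l\ge0$ and some $\epsilon_0>0$, we have $\psi_1(\cdot;\mathcal F_0)\in\mathcal C^l$, $\sup_{|t|\le\epsilon_0}\|\psi_1^{(l)}(t;\mathcal F_0)\|<\infty$ and

$$\sum_{i=0}^\infty\sup_{|t|\le\epsilon_0}\big\|\mathbb E[\psi_1^{(l)}(t;\mathcal F_i)|\mathcal F_0]-\mathbb E[\psi_1^{(l)}(t;\mathcal F_i^*)|\mathcal F_0^*]\big\|<\infty.\tag{3}$$

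We always take $\epsilon_0$ so small that $m(\pm\epsilon_0)<\infty$ and $|\varphi(t)|\ge\kappa|t|/2$ for $|t|\le\epsilon_0$.

2.1. *Asymptotic normality.* Let $T_n=\sum_{i=1}^n\psi(e_i)\mathbf z_i$.

THEOREM 1. *Suppose that* (A1)–(A4) *hold and that*

$$\sum_{i=0}^\infty\sup_{|t|\le\epsilon_0}\big\|\mathbb E[\psi(e_i+t)|\mathcal F_0]-\mathbb E[\psi(e_i^*+t)|\mathcal F_0^*]\big\|<\infty\tag{4}$$

*for some $\epsilon_0>0$. Then*

$$\kappa\hat\theta_n-T_n=o_{\mathbb P}(1)\qquad\text{and}\qquad\hat\theta_n=O_{\mathbb P}(1).\tag{5}$$

*If moreover, for each $k\in\mathbb Z$,*

$$\sum_{i:\ 1\le i,\,i+k\le n}\mathbf z_i\mathbf z_{i+k}'\to\Delta_k,\tag{6}$$

*then $\kappa\hat\theta_n\Rightarrow N(0,\Delta)$ with $\Delta=\sum_{k\in\mathbb Z}\mathbb E[\psi(e_0)\psi(e_k)]\Delta_k$.*

Under (A1) and (A3), condition (A6) with $l=0$ implies (4). Indeed, the term $i=0$ of (4) is finite, and by the tower property the remaining terms are those of (3).

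2.2. *Bahadur representations.* All rates will come from the following inequality.

PROPOSITION 1. *Suppose that* (A1)–(A3) *hold, and* (A6) *with $l=1$. Let $n\ge2$, $\mathbf a_1,\ldots,\mathbf a_n\in\mathbb R^p$ and $\delta>0$ satisfy $\delta\max_i|\mathbf a_i|\le\epsilon_0$. Then*

$$\Big\|\max_{k\le n}\sup_{|\theta|\le\delta}\Big|\sum_{i=1}^k[\psi(e_i-\mathbf a_i'\theta)-\psi(e_i)-\varphi(-\mathbf a_i'\theta)]\mathbf a_i\Big|\Big\|\le C\sqrt{\tau\log n},\tag{7}$$

*where $\tau=\sum_{i=1}^n|\mathbf a_i|^2[m^2(\delta|\mathbf a_i|)+m^2(-\delta|\mathbf a_i|)]$.*

Denote $\tau$ by $\tau_n(\delta)$ when $\mathbf a_i=\mathbf z_i$, and by $\tilde\tau_n(\delta)$ when $\mathbf a_i=\mathbf x_i$. The score processes in the two scales are

$$\Omega_n(\theta)=\sum_{i=1}^n\psi(e_i-\mathbf z_i'\theta)\mathbf z_i,\qquad\tilde\Omega_n(\beta)=\sum_{i=1}^n\psi(e_i-\mathbf x_i'\beta)\mathbf x_i.$$

Put $K_n=\Omega_n-\mathbb E\Omega_n$, $\tilde K_n=\tilde\Omega_n-\mathbb E\tilde\Omega_n$, $\zeta_n(s)=\sum_{i\le n}|\mathbf z_i|^s$ and $\xi_n(s)=\sum_{i\le n}|\mathbf x_i|^s$.

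THEOREM 2. *Suppose that* (A1)–(A3) *hold, and* (A6) *with $l=1$. If $\delta_n>0$ and $\delta_nr_n\to0$, then*

$$\sup_{|\theta|\le\delta_n}|K_n(\theta)-K_n(0)|=O_{\mathbb P}\big[\sqrt{\tau_n(\delta_n)\log n}\,\big].\tag{8}$$

COROLLARY 1. *Suppose that* (A1)–(A4) *hold, that* (A6) *holds with $l=0,1$, and that $\varphi(t)=\kappa t+O(t^2)$ as $t\to0$. For every sequence $\delta_n\to\infty$,*

$$\kappa\hat\theta_n-T_n=O_{\mathbb P}\big[\sqrt{\tau_n(\delta_n)\log n}+r_n\big].$$

*If $m(t)=O(|t|^\lambda)$ as $t\to0$ for some $\lambda>0$, then $\zeta_n(2+2\lambda)$ may replace $\tau_n(\delta_n)$.*

THEOREM 3. *Suppose that* (A1)–(A3) *hold, and* (A6) *with $l=0,1$. With $\lambda_n$ the smallest eigenvalue of $\Sigma_n$, suppose that*

$$\liminf_{n\to\infty}\lambda_n/n>0,\qquad\xi_n(2)=O(n),\qquad\tilde r_n:=\max_{i\le n}|\mathbf x_i|=O[n^{1/2}(\log n)^{-2}].\tag{9}$$

*Fix $\iota>0$ and $q>1$, and put*

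$$b_n=n^{-1/2}(\log n)^{3/2}(\log\log n)^{1/2+\iota},\qquad L_n=\sqrt{\tilde\tau_n(2b_n)}(\log n)^q,\qquad\bar n=2^{\lceil\log_2n\rceil}.$$

*Then* (i)

$$\sup_{|\beta|\le b_n}|\tilde K_n(\beta)-\tilde K_n(0)|=O_{\rm a.s.}(L_{\bar n}).\tag{10}$$

*If also $\varphi(t)=\kappa t+O(t^2)$ as $t\to0$, then* (ii) *$\hat\beta_n=o_{\rm a.s.}(b_n)$ and* (iii)

$$\kappa\Sigma_n\hat\beta_n-\sum_{i=1}^n\psi(e_i)\mathbf x_i=O_{\rm a.s.}\big(L_{\bar n}+\xi_n(3)b_n^2\big).\tag{11}$$

REMARK 1. Theorem 1 is Theorem 1 of [11]. Theorems 2 and 3 and Corollary 1 imply the results with the same numbers there, which differ as follows.

- They assume (A5), and (A6) for all $l=0,\ldots,p$.
- The bound corresponding to (8) is $\sqrt{\tau_n(\delta_n)}\log n+\delta_n\sqrt{\zeta_n(4)}$.
- The bounds corresponding to (10) and (11) require $q>3/2$ and contain further nonnegative terms.
- The representations assume $\Omega_n(\hat\theta_n)=O_{\mathbb P}(r_n)$ or $\tilde\Omega_n(\hat\beta_n)=O_{\rm a.s.}(\tilde r_n)$. The strong one also assumes $m(t)=O(|t|^{1/2})$.

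**3. Applications.** For regression quantiles, $\psi(x)=\alpha-\mathbf 1_{x\le0}$ with $0<\alpha<1$. Let $e_1$ have distribution function $F$ with $F(0)=\alpha$, and a density $f$ that is positive and Lipschitz near $0$. Then $\varphi(t)=\alpha-F(-t)=f(0)t+O(t^2)$ and $m^2(t)=|\varphi(t)|$. Under (9) and (A6) with $l=0,1$, Theorem 3 gives, for every $q>1$,

$$f(0)\Sigma_n\hat\beta_n-\sum_{i=1}^n(\alpha-\mathbf 1_{e_i\le0})\mathbf x_i=O_{\rm a.s.}\big([b_{\bar n}\xi_{\bar n}(3)]^{1/2}(\log n)^q+\xi_n(3)b_n^2\big).$$

The count of exactly fitted observations used for Corollary 2 of [11] is therefore unnecessary.

For example, let $e_i=\sum_{j\ge0}c_j\varepsilon_{i-j}$ with $c_0=1$, $\mathbb E|\varepsilon_0|^\nu<\infty$ and $\sum_j|c_j|^{\nu/2}<\infty$, where $0<\nu\le2$. Suppose that $\varepsilon_0$ has distribution function $F_\varepsilon$ and a bounded Lipschitz density. We check (A6) as in Proposition 3 of [11]. Here $\psi_1(t;\mathcal F_i)=\alpha-F_\varepsilon(-t-Z_i)$ with $Z_i=e_{i+1}-\varepsilon_{i+1}$, and the coupling changes $Z_i$ by $c_{i+1}(\varepsilon_0'-\varepsilon_0)$. Both $F_\varepsilon$ and $F_\varepsilon'$ are Hölder continuous of order $\nu/2$. Conditioning on $(\mathcal F_0,\varepsilon_0')$ therefore bounds the $i$th term of (3) by $C|c_{i+1}|^{\nu/2}$ for $l=0,1$. The smoothness required of the innovation density no longer grows with $p$.

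**4. Proofs.** Let $\mathcal P_k=\mathbb E(\cdot|\mathcal F_k)-\mathbb E(\cdot|\mathcal F_{k-1})$. Conditioning on a set of innovations means integrating out the others. Such conditional expectations thus commute with each other and, by Fubini's theorem, with integration over a parameter. Define

$$d_j=\sup_{|t|\le\epsilon_0}\|\mathcal P_0\psi(e_j+t)\|,\qquad \dot d_j=\sup_{|t|\le\epsilon_0}\|\mathcal P_0\psi_1'(t;\mathcal F_j)\|.$$

For integrable $g(\mathcal F_j)$, the conditional mean of $\mathbb E[g(\mathcal F_j)|\mathcal F_0]-\mathbb E[g(\mathcal F_j^*)|\mathcal F_0^*]$ given $\mathcal F_0$ is $\mathcal P_0g(\mathcal F_j)$. Hence (4) gives $\sum_jd_j<\infty$, and (3) with $l=1$ gives $\sum_j\dot d_j<\infty$.

4.1. *Three lemmas.*

LEMMA 1. *Let $X_i\in\mathbb R^J$ be square integrable and $\mathcal F_i$-measurable. Then*

$$\Big\|\max_{k\le n}\Big|\sum_{i=1}^k(X_i-\mathbb EX_i)\Big|_\infty\Big\|\le6\sqrt{1+\log J}\,\sum_{j=0}^\infty\Big(\sum_{i=1}^n\mathbb E|\mathcal P_{i-j}X_i|_\infty^2\Big)^{1/2}.$$

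PROOF. Let $\ell=2+\log J$, so that the $\ell$-norm satisfies $|x|_\infty\le|x|_\ell\le3|x|_\infty$. The function $H(x)=|x|_\ell^2$ is continuously differentiable. At $x\ne0$ its second derivative in the direction $y$ is

$$2(\ell-1)|x|_\ell^{2-\ell}\sum_v|x_v|^{\ell-2}y_v^2-2(\ell-2)|x|_\ell^{2-2\ell}\Big(\sum_v|x_v|^{\ell-2}x_vy_v\Big)^2,$$

which by Hölder's inequality is at most $2(\ell-1)|y|_\ell^2$. Therefore

$$H(x+y)\le H(x)+\nabla H(x)'y+(\ell-1)|y|_\ell^2.$$

Apply this successively to the partial sums of square integrable martingale differences $D_i$. The linear terms have mean zero, so Doob's inequality gives

$$\mathbb E\max_{k\le n}\Big|\sum_{i\le k}D_i\Big|_\infty^2\le4\,\mathbb EH\Big(\sum_{i\le n}D_i\Big)\le36(\ell-1)\sum_{i\le n}\mathbb E|D_i|_\infty^2.$$

Now take $D_i=\mathcal P_{i-j}X_i$ and use the triangle inequality over $j$, since $X_i-\mathbb EX_i=\sum_{j\ge0}\mathcal P_{i-j}X_i$ in $\mathcal L^2$. □

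Call $S:\mathbb R^p\to\mathbb R^p$ *decreasing* if $[S(x)-S(y)]'(x-y)\le0$ for all $x,y$. Any sum of maps $\theta\mapsto g(\mathbf a'\theta)\mathbf a$ with $g$ nonincreasing is decreasing; $\Omega_n$ is an example.

For $0<h\le\delta$, let $\mathcal N(\delta,h)$ consist of the points of the lattice $hp^{-1/2}\mathbb Z^p$ with norm at most $4\delta$. It has at most $(9\sqrt p\,\delta/h)^p$ elements, and every point of norm at most $3\delta$ lies within $h$ of it.

LEMMA 2. *If $S$ is decreasing and $A:\mathbb R^p\to\mathbb R^p$ has Lipschitz constant $\Lambda$, then*

$$\sup_{|x|\le\delta}|S(x)-A(x)|\le3\max_{y\in\mathcal N(\delta,h)}|S(y)-A(y)|+9\Lambda h.$$

PROOF. Let $|x|\le\delta$ and $v=S(x)-A(x)\neq0$. Choose $y\in\mathcal N(\delta,h)$ within $h$ of $x-2hv/|v|$. Then $|x-y|\le3h$ and

$$h|v|\le v'(x-y)\le[S(y)-A(x)]'(x-y)\le3h\big(|S(y)-A(y)|+3\Lambda h\big).\qquad\square$$

The last lemma passes from the score to the estimate. Put

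$$R_n(\theta)=\Omega_n(\theta)-T_n+\kappa\theta,\qquad\eta_n(\delta)=\sup_{|\theta|\le\delta}|R_n(\theta)|.$$

Since $\sum_i\mathbf z_i\mathbf z_i'=\mathrm{Id}_p$,

$$R_n(\theta)=K_n(\theta)-K_n(0)+\sum_{i=1}^n[\varphi(-\mathbf z_i'\theta)+\kappa\mathbf z_i'\theta]\mathbf z_i.\tag{12}$$

LEMMA 3. *If $|T_n|+\eta_n(\delta)<\kappa\delta$, then $|\kappa\hat\theta_n-T_n|\le\eta_n(\delta)$.*

PROOF. Let $\theta^\circ=T_n/\kappa$. If the conclusion fails, we can choose $s$ with

$$\eta_n(\delta)/\kappa<s<\min(|\hat\theta_n-\theta^\circ|,\ \delta-|\theta^\circ|).$$

Let $u$ be the unit vector pointing from $\theta^\circ$ to $\hat\theta_n$, and let $y=\theta^\circ+su$. Then $|y|<\delta$, so $u'\Omega_n(y)=u'R_n(y)-\kappa s<0$. As $\hat\theta_n-y$ is a positive multiple of $u$, convexity gives

$$\sum_i\rho(e_i-\mathbf z_i'\hat\theta_n)-\sum_i\rho(e_i-\mathbf z_i'y)\ge-(\hat\theta_n-y)'\Omega_n(y)>0.$$

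This contradicts the minimality of $\hat\theta_n$. □

4.2. *Proof of Theorem* 1. Fix $\theta$. The sum in (12) tends to $0$ by (A2), (A4) and $\sum_i|\mathbf z_i|^2=p$. For large $n$, Lemma 1 with $J=p$ gives

$$\|K_n(\theta)-K_n(0)\|\le C\sum_{j\ge0}\min\{2d_j,\ m(r_n|\theta|)+m(-r_n|\theta|)\},$$

which tends to $0$ by dominated convergence. (This step follows display (46) of [11].) Thus $R_n(\theta)=o_{\mathbb P}(1)$ for each $\theta$.

Lemma 2, with $S=\Omega_n$ and $A(\theta)=T_n-\kappa\theta$, now yields $\eta_n(\delta)\le o_{\mathbb P}(1)+9\kappa h$ for every fixed $h\in(0,\delta]$. Hence $\eta_n(\delta)=o_{\mathbb P}(1)$ for every $\delta$. Lemma 1 also gives $\|T_n\|\le C\sum_jd_j$. By Lemma 3,

$$\lim_{\delta\to\infty}\limsup_{n\to\infty}\mathbb P\big[|\kappa\hat\theta_n-T_n|>\eta_n(\delta)\big]=0,\tag{13}$$

and (5) follows.

Assume (6). By the Cramér–Wold device it remains to show $c'T_n\Rightarrow N(0,c'\Delta c)$ for each unit vector $c$. Write $X_i=\psi(e_i)$ and $u_i=c'\mathbf z_i$, with $u_i=0$ outside $1\le i\le n$. Then $\sum_iu_i^2=1$. Orthogonality of the projections gives $|\mathbb EX_0X_k|\le\sum_jd_jd_{j+|k|}$, which is summable in $k$. So, by dominated convergence,

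$$\|c'T_n\|^2=\sum_k\mathbb E(X_0X_k)\sum_iu_iu_{i+k}\to c'\Delta c.\tag{14}$$

We approximate $c'T_n$ by a sum of independent blocks, using the familiar device of averaging over the position of the blocks. Let $X_{i,k}=\mathbb E(X_i|\varepsilon_{i-k},\ldots,\varepsilon_i)$. Since the conditional expectations commute,

$$d_{j,k}:=\|\mathcal P_0(X_j-X_{j,k})\|\le\min\{2d_j,\ \|X_0-X_{0,k}\|\},$$

and $\|X_0-X_{0,k}\|\to0$ by martingale convergence. Cut $\mathbb Z$ into consecutive blocks of length $M$. Let $k(i)\in\{0,\ldots,M-1\}$ be the position of $i$ in its block, and put $U=\sum_iu_iX_{i,k(i)}$. By Lemma 1,

$$\|c'T_n-U\|\le6\sum_{j\ge0}\Big(\sum_iu_i^2d_{j,k(i)}^2\Big)^{1/2}.$$

There are $M$ ways to cut, and across them each $k(i)$ takes each value once. By concavity of the square root, at least one cut satisfies

$$\|c'T_n-U\|\le6\sum_{j\ge0}\Big(\frac1M\sum_{k=0}^{M-1}d_{j,k}^2\Big)^{1/2}.\tag{15}$$

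Use that cut. The right-hand side does not involve $n$, and it tends to $0$ as $M\to\infty$ by dominated convergence.

The contribution $U_B$ of a block $B$ to $U$ depends only on the innovations in $B$. The $U_B$ are therefore independent, and they are centered. By the Cauchy–Schwarz inequality, $U_B^2\le W_B\sum_{i\in B}u_i^2$, where $W_B=\sum_{i\in B}X_{i,k(i)}^2$. Each $W_B$ has the law of the integrable variable $W=\sum_{k=0}^{M-1}X_{k,k}^2$. Thus

$$\sum_B\mathbb E[U_B^2\min(1,U_B^2)]\le\mathbb E[W\min(1,Mr_n^2W)].$$

This tends to $0$ for fixed $M$, and hence also when $M=M_n\to\infty$ slowly enough. For such $M_n$, Lindeberg's condition holds, while (14) and (15) give $\|U\|^2\to c'\Delta c$ and $\|c'T_n-U\|\to0$. The Lindeberg–Feller theorem completes the proof; if $c'\Delta c=0$, (14) alone suffices. □

4.3. *Proofs of the results in Section* 2.2.

PROOF OF PROPOSITION 1. Put $w_i=\delta|\mathbf a_i|$. Since $m(t)\ge|\varphi(t)|\ge\kappa|t|/2$ for $|t|\le\epsilon_0$,

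$$V:=\Big(\sum_{i=1}^n|\mathbf a_i|^2w_i^2\Big)^{1/2}\le C\sqrt\tau.\tag{16}$$

Let $t_i(\theta)$ be the point of $[-w_i,w_i]$ nearest to $-\mathbf a_i'\theta$, and define

$$Y_i(\theta)=[\psi(e_i+t_i(\theta))-\psi(e_i)]\mathbf a_i,\qquad S_k=\sum_{i\le k}Y_i.$$

For $|\theta|\le\delta$ we have $t_i(\theta)=-\mathbf a_i'\theta$, so the sum in (7) equals $S_k(\theta)-\mathbb ES_k(\theta)$.

Each $S_k$ is decreasing. On $[-\epsilon_0,\epsilon_0]$ the function $\varphi=\mathbb E\psi_1(\cdot;\mathcal F_0)$ is Lipschitz, because $\|\psi_1'(t;\mathcal F_0)\|$ is bounded there. Hence $\mathbb ES_k$ has Lipschitz constant $\Lambda=C\sum_{i\le n}|\mathbf a_i|^2$. Take $h=\delta/\sqrt n$, so that $\Lambda h\le CV$ by the Cauchy–Schwarz inequality.

Stack the vectors $Y_i(y)$, $y\in\mathcal N(\delta,h)$, into a single vector $X_i\in\mathbb R^J$. Here $1+\log J\le C\log n$. By Lemma 2 and then Lemma 1, the left-hand side of (7) is at most

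$$C\sqrt{\log n}\,\sum_{j\ge0}\Big(\sum_{i=1}^n\mathbb E|\mathcal P_{i-j}X_i|_\infty^2\Big)^{1/2}+CV.\tag{17}$$

Monotonicity of $\psi$ gives $|X_i|_\infty\le|\mathbf a_i|\max_\pm|\psi(e_i\pm w_i)-\psi(e_i)|$. Since $\mathbb E|\mathcal P_iX_i|_\infty^2\le4\mathbb E|X_i|_\infty^2$, the term $j=0$ of the series is at most $2\sqrt\tau$.

For $j\ge1$ and $|t|\le w_i$, conditioning first on $\mathcal F_{i-1}$ gives

$$\big|\mathcal P_{i-j}[\psi(e_i+t)-\psi(e_i)]\big|=\Big|\int_0^t\mathcal P_{i-j}\psi_1'(s;\mathcal F_{i-1})\,ds\Big|\le\int_{-w_i}^{w_i}|\mathcal P_{i-j}\psi_1'(s;\mathcal F_{i-1})|\,ds.$$

The last integral does not depend on $t$, so it serves all grid points at once. By Minkowski's inequality and stationarity, its $\mathcal L^2$ norm is at most $2w_i\dot d_{j-1}$. The $j$th term of the series in (17) is therefore at most $2V\dot d_{j-1}$. Summing over $j$ and using (16) proves (7). □

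PROOF OF THEOREM 2. Take $\mathbf a_i=\mathbf z_i$ and $\delta=\delta_n$ in Proposition 1, and apply Chebyshev's inequality. □

PROOF OF COROLLARY 1. For fixed $\delta$, the sum in (12) is $O[\zeta_n(3)]=O(r_n)$ uniformly in $|\theta|\le\delta$. Theorem 2 then gives $\eta_n(\delta)=O_{\mathbb P}[\sqrt{\tau_n(\delta)\log n}+r_n]$. We have $\tau_n(\delta)\le\tau_n(\delta_n)$ for large $n$, and $\tau_n(\delta)=O[\zeta_n(2+2\lambda)]$ if $m(t)=O(|t|^\lambda)$. Both claims now follow from (13). □

PROOF OF THEOREM 3. (i) By (9), $b_n\tilde r_n\to0$. For large $N=2^k$, Proposition 1 with $\mathbf a_i=\mathbf x_i$ and $\delta=2b_N$ gives

$$\mathbb P\Big[\max_{n\le N}\sup_{|\beta|\le2b_N}|\tilde K_n(\beta)-\tilde K_n(0)|>L_N\Big]\le C(\log N)^{1-2q}.$$

This is summable in $k$. Since $b_n\le2b_{\bar n}$ for large $n$, the Borel–Cantelli lemma gives (10).

(ii) and (iii). Put

$$\tilde T_n=\tilde\Omega_n(0),\qquad\tilde\eta_n=\sup_{|\beta|\le b_n}|\tilde\Omega_n(\beta)-\tilde T_n+\kappa\Sigma_n\beta|.$$

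Decomposing as in (12), and using (i) and the expansion of $\varphi$, we obtain for every $q>1$

$$\tilde\eta_n=O_{\rm a.s.}\big(L_{\bar n}+\xi_n(3)b_n^2\big).\tag{18}$$

By (9), $\tilde\tau_n(2b_n)=O(n)$ and $\xi_n(3)b_n^2\le\xi_n(2)\tilde r_nb_n^2=o(nb_n)$. The choice $q=5/4$ in (18) thus shows that $\tilde\eta_n=o_{\rm a.s.}(nb_n)$. Lemma 1 gives $\|\max_{n\le N}|\tilde T_n|\|=O(\sqrt N)$, so the same Borel–Cantelli argument yields $\tilde T_n=O_{\rm a.s.}(\sqrt n\log n)=o_{\rm a.s.}(nb_n)$.

Now take $\delta=\lambda_n^{1/2}b_n$. The substitution $\theta=\Sigma_n^{1/2}\beta$ shows that

$$\eta_n(\delta)\le\lambda_n^{-1/2}\tilde\eta_n,\qquad|T_n|\le\lambda_n^{-1/2}|\tilde T_n|.$$

Both are $o_{\rm a.s.}(\delta)$ by (9). Almost surely, then, Lemma 3 applies for all large $n$. The largest eigenvalue of $\Sigma_n$ is at most $\xi_n(2)$, so

$$|\kappa\Sigma_n\hat\beta_n-\tilde T_n|=|\Sigma_n^{1/2}(\kappa\hat\theta_n-T_n)|\le[\xi_n(2)/\lambda_n]^{1/2}\tilde\eta_n=O(\tilde\eta_n).$$

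With (18) this is (11). It also gives $\kappa\lambda_n|\hat\beta_n|\le|\tilde T_n|+O(\tilde\eta_n)=o_{\rm a.s.}(nb_n)$, which is (ii). □

## REFERENCES

[1] BAI, Z. D., RAO, C. R. and WU, Y. (1992). $M$-estimation of multivariate linear regression parameters under a convex discrepancy function. *Statist. Sinica* **2** 237–254.

[2] DEDECKER, J. and MERLEVÈDE, F. (2015). Moment bounds for dependent sequences in smooth Banach spaces. *Stochastic Process. Appl.* **125** 3401–3429. arXiv:1404.0563.

[3] DÜMBGEN, L., VAN DE GEER, S., VERAAR, M. and WELLNER, J. A. (2010). Nemirovski's inequalities revisited. *Amer. Math. Monthly* **117** 138–160. arXiv:0807.2245.

[4] FREEDMAN, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3** 100–118.

[5] HANNAN, E. J. (1973). Central limit theorems for time series regression. *Z. Wahrsch. Verw. Gebiete* **26** 157–170.

[6] HJORT, N. L. and POLLARD, D. (1993). Asymptotics for minimisers of convex processes. Preprint. arXiv:1107.3806.

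[7] LUO, T. and ZHOU, Z. (2026). Simultaneous inference for nonlinear time series, a sieve M-regression approach. Preprint. arXiv:2605.02253.

[8] NIEMIRO, W. (1992). Asymptotics for $M$-estimators defined by convex minimization. *Ann. Statist.* **20** 1514–1533.

[9] PINELIS, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* **22** 1679–1706.

[10] POLLARD, D. (1991). Asymptotics for least absolute deviation regression estimators. *Econometric Theory* **7** 186–199.

[11] WU, W. B. (2007). $M$-estimation of linear models with dependent errors. *Ann. Statist.* **35** 495–521. arXiv:math/0412268.

[12] ZHANG, D. and WU, W. B. (2017). Gaussian approximation for high dimensional time series. *Ann. Statist.* **45** 1895–1919. arXiv:1508.07036.
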